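\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[margin=28mm]{geometry}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate,1]{label=\textup{(\roman*)},leftmargin=2.3em,itemsep=3pt,topsep=5pt}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\FF}{\mathbb F}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Hcond}{\mathcal H}
\newcommand{\Cen}{\mathrm C}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}

\title[A short proof of the skew weak Nullstellensatz]{A short proof of the weak Nullstellensatz for skew polynomials over division rings}
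\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $D$ be a division ring with an automorphism $\sigma$. Hoang, Thieu and
Toan determined when all maximal left ideals of $D[x_1,\ldots,x_n;\sigma]$
come from points. We give a short proof of their theorem whose only
external input, beyond division with remainder, is the Hilbert basis
theorem. We show that simple modules over this ring are finite-dimensional
over $D$, with no hypothesis on $D$ or $\sigma$. The Nullstellensatz then
amounts to finding a common eigenvector of the variables.
\end{abstract}
\maketitle

\section{Introduction and main results}\label{sec:intro}

Over a field, the weak Nullstellensatz combines two facts. Simple modules
over a polynomial ring are always finite-dimensional, and commuting matrices
have a common eigenvector when the field is algebraically closed. The purpose
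of this paper is to show that the Nullstellensatz for skew polynomials over a
division ring splits in the same way, and that both halves have short proofs.

When the variables are central, the first half is the theorem of Amitsur and
Small \cite{AmitsurSmall}. The Nullstellensatz itself was obtained for the
quaternions by Alon and Paran \cite{AlonParan}, and Aryapoor
\cite{AryCentral} showed that in general it is governed by the algebraic
closedness of centralizers. Paran \cite[Theorem~1.2]{Paran} has since shown
that its validity can depend on the number of variables.

For skew variables, zeros of polynomials were studied by Alon, Behajaina and
Paran \cite{ABP}. Aryapoor \cite[Theorem~1.3]{ArySkew} extended the
Amitsur--Small theorem to this setting, provided that the ring in one variable
has a nonconstant central element. The closest work to ours is that of Hoang,
Thieu and Toan \cite{HTT}, who found and proved the exact criterion for the
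skew Nullstellensatz. Theirs is the only earlier proof we know. Having no
general finiteness theorem, they treat finite-dimensional simple modules by
appeal to \cite{AryCentral}, and reach the others through a leading-term
argument, a finite-orbit lemma, and an induction in which $D$ is replaced by a
centralizer. We prove the missing finiteness theorem directly, and none of
these four ingredients is then needed.

\subsection{Notation and closure conditions}
Fix a division ring $D$, an automorphism $\sigma\in\Aut(D)$, and $n\ge1$. Let
\[
R=D[x_1,\ldots,x_n;\sigma],\qquad x_ix_j=x_jx_i,\qquad
x_id=\sigma(d)x_i\quad(d\in D).
\]
Modules are unital left modules. The words \emph{subspace} and
\emph{dimension} refer to the left action of $D$. An $R$-module is the same
thing as a $D$-space with $n$ commuting $\sigma$-semilinear operators, and we
write $T_i$ for the operator given by $x_i$. The letter $z$ always denotes a
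central variable. For a tuple $\bb$ in a division ring $K$, its centralizer in
$K$ is $\Cen_K(\bb)$; this is $K$ if the tuple is empty.

\begin{definition}
Let $K$ be a division ring and $\tau\in\Aut(K)$. Call $(K,\tau)$ \emph{right
$\tau$-algebraically closed} if each nonconstant element of $K[t;\tau]$ has a
right factor $t-c$ with $c\in K$. For $\tau=\id$ we call $K$ \emph{right
algebraically closed}. By division with remainder, this last condition says
that for each nonconstant $\sum_jp_jz^j\in K[z]$ there is $c\in K$ with
$\sum_jp_jc^j=0$.
\end{definition}

Each $a\in D^\times$ gives an automorphism of $D$ and a division subring,
\[
\theta_a(d)=a^{-1}\sigma(d)a,\qquad E_a=\{c\in D:\theta_a(c)=c\}.
\]
As in \cite{HTT}, we say that $\Hcond_n(D,\sigma)$ holds if
\begin{itemize}
\item[(1)] the pair $(D,\sigma)$ is right $\sigma$-algebraically closed, and
\item[(2)] when $n\ge2$, the ring $\Cen_{E_a}(\bb)$ is right algebraically
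closed for all $a\in D^\times$ and all tuples $\bb$ of $n-2$ pairwise
commuting elements of $E_a$.
\end{itemize}
Condition (2) also covers shorter tuples, since zeros may be appended.

A point $\ba\in D^n$ is \emph{admissible} if $\sigma(a_j)a_i=\sigma(a_i)a_j$
for all $i,j$. This says precisely that the operators
$T_i(d)=\sigma(d)a_i$ on $D$ commute, so that they make $D$ into an $R$-module
$D_\ba$. The value of $f\in R$ at $\ba$ is $f(\ba)=f\cdot1\in D_\ba$, and we put
\[
\mm_\ba=R(x_1-a_1)+\cdots+R(x_n-a_n).
\]
For $S\subseteq R$, let $V_\sigma(S)$ be the set of admissible points at which
all of $S$ vanishes. For a set $X$ of admissible points, let $I_\sigma(X)$ be
the set of polynomials that vanish on $X$.

\subsection{The main results}
The first statement is \cite[Theorem~1.2]{HTT} in its entirety.

\begin{theorem}[Weak Nullstellensatz]\label{thm:main}
For any $D$, $\sigma$ and $n\ge1$, these six assertions are equivalent.
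\begin{enumerate}
\item\label{m:H} The pair $(D,\sigma)$ satisfies $\Hcond_n(D,\sigma)$.
\item\label{m:all} All simple $R$-modules are one-dimensional.
\item\label{m:fin} All finite-dimensional simple $R$-modules are
one-dimensional.
\item\label{m:max} A left ideal of $R$ is maximal if and only if it equals
$\mm_\ba$ for an admissible point $\ba$.
\item\label{m:zero} $V_\sigma(I)$ is nonempty for each left ideal $I\ne R$.
\item\label{m:cert} Finitely many polynomials $f_1,\ldots,f_r\in R$ have no
common admissible zero if and only if $1\in Rf_1+\cdots+Rf_r$.
\end{enumerate}
When they hold, $I_\sigma(V_\sigma(I))$ is the intersection of the maximal
left ideals containing $I$, for each left ideal $I$ of $R$.
\end{theorem}

The second statement explains why \ref{m:all} and \ref{m:fin} agree.

\begin{theorem}[Finite-dimensionality]\label{thm:finite}
For any $D$, $\sigma$ and $n\ge1$, every simple $R$-module is
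finite-dimensional over $D$.
\end{theorem}

This removes the hypothesis on the center from \cite[Theorem~1.3]{ArySkew} in
the case of zero derivation. It is not stated in \cite{HTT}, and we have not
found it elsewhere.

\subsection{Outline of the proof}
On a simple module of dimension greater than one, some variable, say $x_1$,
acts bijectively, and the ratios $T_iT_1^{-1}$ are module endomorphisms. Such
endomorphisms are locally finite over $D$. This is
\cite[Corollary~3.3]{HTT}, which goes back to \cite[Lemma~C]{AmitsurSmall} for
central variables. We give a different proof, using a single application of the
ascending chain condition. The method is modeled on Quillen's lemma
\cite{Quillen} and on the use of a Noetherian associated graded module by
Artin, Small and Zhang \cite{ASZ}. The main new step comes next. If $W\ne0$ is a
finite-dimensional subspace stable under the ratios, then the module is
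$\sum_{j\ge0}T_1^jW$. This sum contains $T_1^{-1}W$, which forces it to stop.

In finite dimension, $\Hcond_n$ supplies a common eigenvector, one operator at
a time. For the converse we write down a proper left ideal whose zeros are
roots of a given polynomial over a centralizer. The ratios, the passage to an
eigenspace over $E_a$, and the module behind this ideal are taken from
\cite[Lemma~2.7, Propositions~4.2 and~6.2]{HTT}. We prove everything we use
about them.

Section~\ref{sec:prelim} contains three elementary lemmas, and
Section~\ref{sec:local} proves local finiteness. Section~\ref{sec:criterion}
deals with the condition $\Hcond_n$. Both theorems are proved in
Section~\ref{sec:proofs}, and Section~\ref{sec:examples} discusses two special
cases.

\section{Evaluation and elementary module lemmas}\label{sec:prelim}

We use right division with remainder in one variable \cite{Ore}, and the
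Hilbert basis theorem in the following form \cite[Theorem~1.2.9]{MR}: if $A$ is
a left Noetherian ring and $\tau\in\Aut(A)$, then $A[t;\tau]$ is left
Noetherian. In particular, $R$ and $R[z]$ are left Noetherian.

\begin{lemma}[Point ideals]\label{lem:point}
If $\ba$ is admissible, then $\mm_\ba=\{f\in R:f(\ba)=0\}$, and this left ideal
is maximal.
\end{lemma}
\begin{proof}
The subspace $D+\mm_\ba$ contains $1$. It is stable under left multiplication
by each $x_i$, because $x_id=\sigma(d)a_i+\sigma(d)(x_i-a_i)$. Hence
$R=D+\mm_\ba$. Evaluation is a module map $R\to D_\ba$ that kills $\mm_\ba$ and
is the identity on $D$. So its kernel is $\mm_\ba$, which therefore has
codimension one.
\end{proof}

\begin{lemma}[Eigenvectors]\label{lem:eigen}
Let $(K,\tau)$ be right $\tau$-algebraically closed, and let $V$ be a
$K[t;\tau]$-module in which a nonzero polynomial kills a nonzero vector. Then
$tw=cw$ for some $c\in K$ and some $0\ne w\in V$.
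\end{lemma}
\begin{proof}
Choose $p\ne0$ and $w\ne0$ with $pw=0$ and $\deg p$ least. Then $p$ is
nonconstant, so $p=q(t-c)$ for some $c\in K$. The polynomial $q\ne0$ has
smaller degree and kills $(t-c)w$. Thus $(t-c)w=0$.
\end{proof}

\begin{lemma}[Ratios of variables]\label{lem:ratios}
Let $M$ be a simple $R$-module that is not one-dimensional. After renumbering
the variables, $T_1$ is bijective, and the maps $\phi_i=T_iT_1^{-1}$ are
pairwise commuting elements of $\End_R(M)$.
\end{lemma}
\begin{proof}
If all $T_i$ were zero, every line in $M$ would be a submodule. So we may
assume $T_1\ne0$. The kernel and image of $T_1$ are submodules, whence $T_1$ is
bijective. Its inverse is $\sigma^{-1}$-semilinear and commutes with all $T_j$.
Therefore $\phi_i$ is $D$-linear and commutes with all $T_j$ and all $\phi_j$.
\end{proof}

\section{Local finiteness of endomorphisms}\label{sec:local}

\begin{lemma}\label{lem:local}
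Let $M$ be a simple $R$-module, $\phi\in\End_R(M)$, and $0\ne v\in M$. Then the
subspace $\sum_{j\ge0}D\phi^jv$ is finite-dimensional.
\end{lemma}
\begin{proof}
Make $M$ an $R[z]$-module by letting $z$ act as $\phi$. Put $M_{-1}=0$ and
\[
M_k=\sum_{|\alpha|\le k}D[z]\,x^\alpha v\quad(k\ge0),\qquad
G=\bigoplus_{k\ge0}M_k/M_{k-1}.
\]
The $M_k$ are $D[z]$-submodules with union $M$, and $x_iM_k\subseteq M_{k+1}$.
So $G$ is an $R[z]$-module, on which $D[z]$ preserves degrees and each $x_i$
raises them by one. It is generated by $v\in M_0$, hence Noetherian.

Let $P$ be the prime field of $D$. Elements $f\in P[z]$ are central in $R[z]$,
so $G_f=\{g\in G:fg=0\}$ is a submodule. Choose $0\ne f\in P[z]$ with $G_f$
maximal, and set
\[
r=1+zf.
\]
Then $r$ is injective on $G$. Indeed, $G_{fr}\supseteq G_f$, so $G_{fr}=G_f$.
Thus $rg=0$ implies $fg=0$, and then $g=rg-zfg=0$.

In particular $rv\ne0$, so the submodule $rM$ equals $M$. Write $v=rw$, and let
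$k$ be least with $w\in M_k$. If $k\ge1$, then $rw=v\in M_{k-1}$, so $r$ kills
the nonzero class of $w$ in $M_k/M_{k-1}$, which is impossible. Hence $w=qv$
for some $q\in D[z]$, and
\[
(rq-1)v=0.
\]
Since $r$ is nonconstant, $rq-1\ne0$. Right division by $rq-1$ now shows that
$D[z]v$ is finite-dimensional.
\end{proof}

\section{The closure criterion}\label{sec:criterion}

\subsection{Sufficiency for finite-dimensional modules}
\begin{proposition}\label{prop:suff}
Under $\Hcond_n(D,\sigma)$, a finite-dimensional simple $R$-module $M$ is
one-dimensional.
\end{proposition}
\begin{proof}
We may take $T_1$ and $\phi_2,\ldots,\phi_n$ as in Lemma~\ref{lem:ratios}. For
any $v\in M$ the vectors $T_1^jv$ are linearly dependent. By condition (1) and
Lemma~\ref{lem:eigen}, there are $a\in D$ and $v\ne0$ with $T_1v=av$. Here
$a\ne0$ because $T_1$ is injective. The operator $S=a^{-1}T_1$ is
$\theta_a$-semilinear, commutes with each $\phi_i$, and fixes $v$.

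We construct pairwise commuting $b_2,\ldots,b_n\in E_a$ such that each set
\[
V_k=\{w\in M: Sw=w\text{ and }\phi_iw=b_iw\text{ for }2\le i\le k\}
\qquad(1\le k\le n)
\]
is nonzero. For $k=1$ we have $v\in V_1$. Suppose that $k<n$ and that
$b_2,\ldots,b_k$ have been found. The division ring
$C=\Cen_{E_a}(b_2,\ldots,b_k)$ is right algebraically closed by condition (2).
The group $V_k$ is stable under $C$ and under $\phi_{k+1}$, so it is a
$C[z]$-module with $z$ acting as $\phi_{k+1}$.

Take $0\ne w\in V_k$ and put $w_j=\phi_{k+1}^jw\in V_k$. As $M$ is
finite-dimensional, there is a relation
\[
w_m=\sum_{j<m}d_jw_j,\qquad d_j\in D,
\]
with $w_0,\ldots,w_{m-1}$ linearly independent over $D$. Applying $S$, and
then $\phi_i$ for $2\le i\le k$, to this relation gives
\[
w_m=\sum_{j<m}\theta_a(d_j)w_j,\qquad b_iw_m=\sum_{j<m}d_jb_iw_j .
\]
By independence, $\theta_a(d_j)=d_j$ and $b_id_j=d_jb_i$. Thus
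$z^m-\sum_{j<m}d_jz^j$ lies in $C[z]$ and kills $w$. Lemma~\ref{lem:eigen}
provides $b_{k+1}\in C$ with $V_{k+1}\ne0$, completing the construction.

For $0\ne w\in V_n$ we have $T_1w=aw$ and $T_iw=\phi_iT_1w=ab_iw$ for $i\ge2$.
So $Dw$ is a submodule, and $M=Dw$.
\end{proof}

\subsection{Necessity from the existence of zeros}
\begin{proposition}\label{prop:nec}
If $V_\sigma(I)\ne\varnothing$ for each left ideal $I\ne R$, then
$\Hcond_n(D,\sigma)$ holds.
\end{proposition}
\begin{proof}
\emph{Condition \textup{(1)}.} Let $p\in D[x_1;\sigma]$ be nonconstant. The
left ideal $Rp$ is proper by degrees, so it has a zero $\ba$. Divide in
$D[x_1;\sigma]$ to get $p=q(x_1-a_1)+c$ with $c\in D$. Then $c=p(\ba)=0$, as
required.

\smallskip\noindent
\emph{Condition \textup{(2)}.} Let $n\ge2$ and $a\in D^\times$, let
$b_2,\ldots,b_{n-1}\in E_a$ commute pairwise, and let $p=\sum_jp_jz^j$ be a
nonconstant polynomial over $C=\Cen_{E_a}(b_2,\ldots,b_{n-1})$. Extend
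$\theta=\theta_a$ to $D[z]$ by $\theta(z)=z$, and put $b_1=1$ and $b_n=z$. The
elements $b_1,\ldots,b_n,p$ of $D[z]$ commute pairwise and are fixed by
$\theta$. Hence the $\sigma$-semilinear operators $T_iq=a\,\theta(q)\,b_i$ on
$D[z]$ satisfy
\[
T_iT_jq=a\,\theta(a)\,\theta^2(q)\,b_jb_i=T_jT_iq,\qquad T_i(qp)=(T_iq)p.
\]
They make $D[z]$ an $R$-module, in which $D[z]p$ is a submodule not containing
$1$. So
\[
I=\{f\in R:f\cdot1\in D[z]p\}
\]
is a proper left ideal. It contains $x_i-ab_i$ for $i<n$. The element
$y=a^{-1}x_n$ acts by $q\mapsto\theta(q)z$, so $g=\sum_jp_jy^j$ satisfies
$g\cdot1=p$ and also lies in $I$.

Let $\ba\in V_\sigma(I)$. Then $\ba=(ab_1,\ldots,ab_{n-1},ac)$ for some
$c\in D$. Admissibility gives $\sigma(ac)ab_i=\sigma(ab_i)ac$ for $i<n$.
Cancelling $\sigma(a)a$ on the left turns this into
\[
\theta(c)b_i=b_ic\qquad(1\le i<n).
\]
The case $i=1$ says that $c\in E_a$, and the other cases then say that
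$c\in C$. On $D_\ba$ the element $y$ acts by $d\mapsto\theta(d)c$, so
$y^j\cdot1=c^j$. Therefore $\sum_jp_jc^j=g(\ba)=0$, and $p$ has a root in $C$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:finite}}]
Let $M$ be simple. We may take $T=T_1$ and $\phi_2,\ldots,\phi_n$ as in
Lemma~\ref{lem:ratios}. Start with a line $W_1\subseteq M$, and put
$W_i=\sum_{j\ge0}\phi_i^jW_{i-1}$ for $2\le i\le n$. Each $W_i$ is
finite-dimensional, by Lemma~\ref{lem:local} applied to a basis of $W_{i-1}$.
Since the $\phi_i$ commute, $W=W_n$ is stable under all of them.

The semilinear bijections $T^{\pm1}$ carry subspaces to subspaces of the same
dimension and commute with the $\phi_i$. Thus each
\[
U_k=W+TW+\cdots+T^kW
\]
is finite-dimensional and stable under the $\phi_i$. The union of the $U_k$ is
stable under $T$ as well, hence under $T_i=\phi_iT$, so it equals $M$.
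Consequently the finite-dimensional space $T^{-1}W$ lies in some $U_k$. For
this $k$ we have $T^{-1}U_k\subseteq U_k$, and equality holds by dimension. So
$TU_k=U_k$. Then $U_k$ is a nonzero submodule, and $M=U_k$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm:main}}]
Proposition~\ref{prop:suff} is \ref{m:H}$\Rightarrow$\ref{m:fin}, and
Theorem~\ref{thm:finite} gives \ref{m:fin}$\Rightarrow$\ref{m:all}.

Assume \ref{m:all}, and let $L$ be a maximal left ideal. The class $e$ of $1$
is a basis of $R/L$, so $x_ie=a_ie$ with $a_i\in D$. Since
$x_ix_je=\sigma(a_j)a_ie$, the point $\ba$ is admissible. Also
$\mm_\ba\subseteq L$. All ideals $\mm_\ba$ with $\ba$ admissible are maximal by
Lemma~\ref{lem:point}, so $L=\mm_\ba$ and \ref{m:max} follows.

By the same lemma, for any $S\subseteq R$ and any set $X$ of admissible points,
\begin{equation}\label{eq:VI}
V_\sigma(S)=\{\ba\text{ admissible}:S\subseteq\mm_\ba\},\qquad
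I_\sigma(X)=\bigcap_{\ba\in X}\mm_\ba .
\end{equation}
As each proper left ideal lies in a maximal one, this gives
\ref{m:max}$\Rightarrow$\ref{m:zero}. Proposition~\ref{prop:nec} is
\ref{m:zero}$\Rightarrow$\ref{m:H}, so the first five assertions are
equivalent.

By \eqref{eq:VI}, a set has the same zeros as the left ideal it generates, and
$V_\sigma(R)=\varnothing$. Thus \ref{m:zero} asserts that
$V_\sigma(I)=\varnothing\Leftrightarrow1\in I$ for all left ideals $I$, while
\ref{m:cert} asserts this for the finitely generated ones. These agree because
$R$ is left Noetherian. Finally, \eqref{eq:VI} shows that
$I_\sigma(V_\sigma(I))$ is the intersection of the ideals $\mm_\ba\supseteq I$.
By \ref{m:max}, these are all the maximal left ideals containing $I$.
\end{proof}

\section{A specialization and an example}\label{sec:examples}

\subsection{Central variables}
For $\sigma=\id$, Theorem~\ref{thm:finite} is the theorem of Amitsur and Small.
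In this case $E_a=\Cen_D(a)$ and $\Cen_{E_a}(\bb)=\Cen_D(a,\bb)$, so
Theorem~\ref{thm:main} gives Aryapoor's criterion
\cite[Theorem~4.4]{AryCentral}. Neither result was used above, so the argument
also reproves both.

\subsection{Simple modules of unbounded dimension}
Without closure conditions, the dimensions in Theorem~\ref{thm:finite} need not
be bounded, even for a fixed ring. The following example extends the
two-dimensional Frobenius example of \cite[Section~9]{HTT}.

\begin{example}
Let $\ell$ be a prime, let $D=\overline{\FF}_\ell$, let $\sigma(c)=c^\ell$, and
take $n=2$. Since $\sigma$ has infinite order, no nonconstant element of
$D[t;\sigma]$ commutes with all of $D$. So \cite[Theorem~1.3]{ArySkew} does not
apply, while Theorem~\ref{thm:finite} does.

Choose a monic irreducible $p\in\FF_\ell[z]$ of any degree $m\ge1$. The
construction in Proposition~\ref{prop:nec}, with $a=1$, makes $M=D[z]/D[z]p$ an
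$m$-dimensional $R$-module. Here $T_1$ applies $\sigma$ to the coefficients and
$T_2=zT_1$. The bijection $T_1$ maps any submodule onto itself, by dimension,
so submodules are stable under $z$. Hence each has the form $D[z]q/D[z]p$ for a
monic divisor $q$ of $p$. Stability under $T_1$ gives $\sigma(q)=q$, so
$q\in\FF_\ell[z]$, and $q$ is $1$ or $p$. Thus $M$ is simple.
\end{example}

\begin{thebibliography}{99}

\bibitem{ABP}
G.~Alon, A.~Behajaina and E.~Paran,
\emph{The Combinatorial Nullstellensatz, Chevalley--Warning Theorem and weak
Finitesatz in skew polynomial rings}, arXiv:2508.07257 (2025).

\bibitem{AlonParan}
G.~Alon and E.~Paran,
\emph{A central quaternionic Nullstellensatz},
J. Algebra \textbf{574} (2021), 252--261.

\bibitem{AmitsurSmall}
S.~A. Amitsur and L.~W. Small,
\emph{Polynomials over division rings},
Israel J. Math. \textbf{31} (1978), 353--358.

\bibitem{ASZ}
M.~Artin, L.~W. Small and J.~J. Zhang,
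\emph{Generic flatness for strongly noetherian algebras},
J. Algebra \textbf{221} (1999), 579--610.

\bibitem{AryCentral}
M.~Aryapoor,
\emph{The central Nullstellensatz over centrally algebraically closed division
rings}, arXiv:2506.15187 (2025).

\bibitem{ArySkew}
M.~Aryapoor,
\emph{Amitsur--Small extensions and a skew Amitsur--Small theorem},
arXiv:2511.04295 (2025).

\bibitem{HTT}
Dinh Van Hoang, Vo Ngoc Thieu and Phan Thanh Toan,
\emph{Weak Hilbert's Nullstellensatz for skew polynomials over division rings},
arXiv preprint, November 2026.

\bibitem{MR}
J.~C. McConnell and J.~C. Robson,
\emph{Noncommutative Noetherian Rings}, revised ed.,
Grad. Stud. Math. 30, Amer. Math. Soc., Providence, RI, 2001.

\bibitem{Ore}
O.~Ore,
\emph{Theory of non-commutative polynomials},
Ann. of Math. (2) \textbf{34} (1933), 480--508.

\bibitem{Paran}
E.~Paran,
\emph{Algebraically closed division rings and the central Nullstellensatz},
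arXiv:2612.26622 (2026).

\bibitem{Quillen}
D.~Quillen,
\emph{On the endomorphism ring of a simple module over an enveloping algebra},
Proc. Amer. Math. Soc. \textbf{21} (1969), 171--172.

\end{thebibliography}
\end{document}
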